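\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\E{\mathbb{E}}\def\eps{\epsilon}\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\bc{\mathbf{c}}\def\be{\mathbf{e}}\def\bff{\mathbf{f}}\def\bg{\mathbf{g}}
\def\bh{\mathbf{h}}\def\hh{\hat{\mathbf{h}}}\def\bs{\mathbf{s}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}
\def\bA{\mathbf{A}}\def\bE{\mathbf{E}}\def\bF{\mathbf{F}}\def\bI{\mathbf{I}}
\def\bM{\mathbf{M}}\def\bP{\boldsymbol{\Pi}}\def\bQ{\mathbf{Q}}\def\bS{\mathbf{S}}
\def\bU{\mathbf{U}}\def\bY{\mathbf{Y}}\def\HH{\hat{\mathbf{H}}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}\def\cQ{\mathcal{Q}}\def\cT{\mathcal{T}}

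\begin{document}
\title{The Minimum Feedback for Stability of Zero-Forcing SDMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much channel state information (CSI) must be fed back to preserve the stability region of a zero-forcing Space Division Multiple Access (SDMA) downlink with $L$ antennas, $L$ mobiles, power $P$ and decoding threshold $\theta$. For an idealized sphere-cap quantizer, Huang and Lau found that $(L-1)\log_2[L(1+L\theta)(1+\theta/P)/\delta]$ bits per mobile retain the fraction $1-\delta$ of the perfect-CSI region. We minimize the number of bits over all quantizers of the channel direction. As $\delta\to0$, the minimum is proved to be $(L-1)\log_2(\Lambda_L/\delta)+c_L+o(1)$, where $\Lambda_L$ is explicit and $0\le c_L\le1$. The error per antenna vanishes uniformly in $L$, and $\Lambda_L$ tends to $\Lambda=\theta(1+P)/(\theta+P)$. It follows that the minimum is $(L-1)\log_2(1/\delta)+O(L)$ for all $L$ and $\delta$, so the earlier requirement is too large by about $2L\log_2L$ bits. For isotropic quantizers, the minimum per antenna converges as $L\to\infty$ to $\log_2(1+\Lambda(1-\delta)/\delta)$, uniformly over $0<\delta<1$. An explicit bound valid for all parameter values is also given.
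\end{abstract}

\section{Introduction}
We study a base station that keeps one packet queue for each of $L$ mobiles and serves several queues at once by zero-forcing beamforming from $L$ antennas. The beams are computed from quantized CSI. Quantization weakens the signals and leaves residual interference, so the \emph{stability region}, the set of arrival rates that can be supported, shrinks from $\cC$ to $\hat\cC$. The design question is the least number of feedback bits per mobile for which $(1-\delta)\cC\subset\hat\cC$. We answer it with matching upper and lower bounds.

\subsection{Prior Work and Motivation}
The question was posed by Huang and Lau \cite{HL}. They identified the vertices of $\cC$, and their Theorem~2 states that
\begin{equation}\label{HL}
B=(L-1)\log_2\frac1\delta+\kappa,\qquad \kappa=(L-1)\log_2\Big[L(1+L\theta)\Big(1+\frac\theta P\Big)\Big]
\end{equation}
bits are sufficient. That result has no converse, and it uses the model of \cite{YJG}, in which every quantization cell is a spherical cap. Guarantees of the same type were later obtained for interference alignment \cite{Deghel}. We know of no later improvement of \eqref{HL}.

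More is known for other performance measures. Jindal bounded the ergodic rate loss of zero-forcing with random vector quantization (RVQ) \cite{Jindal}. Outage under quantized zero-forcing is treated, through approximations and upper bounds, in \cite{KA,KY}. For a single user, Mukkavilli \emph{et al.} bounded the outage probability of every codebook by a union of caps \cite{Muk}. Applied to a single-user vertex of $\cC$, their bound shows that the slope $L-1$ in \eqref{HL} is necessary, but it does not see the interference and so does not determine $\kappa$. The use of high-resolution quantization theory for CSI feedback, which we follow when $L$ is fixed, is developed in \cite{ZDR}.

For large arrays, the limiting signal-to-interference-and-noise ratio (SINR) of zero-forcing is known under RVQ \cite{Dai} and under Gaussian CSI errors \cite{Wagner}. The formula in Theorem~\ref{T:iso} below comes from this limit, which essentially gives its sufficiency for each fixed $\delta$. The limit does not cover small $\delta$, where the loss is smaller than the fluctuations that it ignores. Nor does it cover arbitrary codebooks, with which the mobiles may jointly bias the beams away from their quantization errors.

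\subsection{Contributions and Organization}
Our main result, Theorem~\ref{T:main}, gives the optimal replacement for $\kappa$ as $\delta\to0$, uniformly in $L$ after division by $L-1$. It is achieved by actual codebooks. Its converse allows codebooks that are random, differ between mobiles and depend on the schedule. Corollary~\ref{C:all} then fixes the minimum feedback to within a constant per antenna for every $L$ and $\delta$. Theorem~\ref{T:iso} finds the large-array constant for isotropic quantizers at every $\delta$, and an example shows that this statement fails without isotropy. Proposition~\ref{P:explicit} is a non-asymptotic bound for all $L$, $\delta$, $\theta$ and $P$.

Section~\ref{S:sys} describes the system, and Section~\ref{S:perf} collects properties of $\cC$. The feedback requirements are derived in Section~\ref{S:fb} and evaluated in Section~\ref{S:num}. Section~\ref{S:con} states what remains open. The longer proofs are in the Appendix.

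\section{System Description}\label{S:sys}
Apart from the quantizer, the system is that of \cite{HL}. Let $L\ge2$. The channels $\bh_\ell\sim\mathcal{CN}(\mathbf 0,\bI_L)$ are independent across mobiles and slots. We write $\bh_\ell=\sqrt{G_\ell}\,\bs_\ell$ with $\|\bs_\ell\|=1$. When $k$ queues are scheduled, we put
\[
n=L-1,\quad \nu=\theta/P,\quad m=L-k+1,\quad x=k\nu,\quad T_k=L-k+\theta(k-1).
\]
The orthogonal projection onto a subspace $V$ is denoted by $\bP_V$.

\subsection{Limited Feedback}
In an \emph{$N$-word scheme}, mobile $\ell$ reports $\hh_\ell=\cQ_\ell(\bs_\ell)$, where $\cQ_\ell$ is any measurable map whose range consists of at most $N$ unit vectors. The maps may depend on the scheduled set and on a random seed, which is drawn afresh in each slot independently of the channels. The reports of the scheduled mobiles must be linearly independent almost surely, so that zero-forcing is defined. The scheme uses $\log_2N$ bits per mobile; we do not round this number. After adjusting the phase of $\hh_\ell$,
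\begin{equation}\label{err}
\bs_\ell=\sqrt{1-\eps_\ell}\,\hh_\ell+\sqrt{\eps_\ell}\,\bu_\ell,\qquad \bu_\ell\perp\hh_\ell,\quad\|\bu_\ell\|=1.
\end{equation}

A scheme is \emph{isotropic} if it has the form $\hh_\ell=\bU_\ell\cQ_\ell(\bU_\ell^\dagger\bs_\ell)$, where the $\bU_\ell$ are Haar unitary matrices and all the $\bU_\ell$ and $\cQ_\ell$ are independent. Then $(\hh_\ell,\bu_\ell)$ is a uniform orthonormal pair, independent of $\eps_\ell$ and of the other mobiles. An example is RVQ, in which each mobile reports the nearest of its own $N$ independent uniform codewords.

\subsection{Zero-Forcing Beamforming}
Let $\cA$ be the scheduled set and $k=|\cA|$. For $\ell\in\cA$, let $V_\ell$ be the orthogonal complement of the other $k-1$ reports. It has dimension $m$. The beam $\bff_\ell$ is the unit vector along $\bP_{V_\ell}\hh_\ell$ and has power $P/k$. The packet of mobile $\ell$ is delivered if
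\begin{equation}\label{sinr}
\frac{(P/k)|\bff_\ell^\dagger\bh_\ell|^2}{1+(P/k)\sum_{j\ne\ell}|\bff_j^\dagger\bh_\ell|^2}\ge\theta,
\end{equation}
and otherwise it stays in the queue. Sums over mobiles run over $\cA$. Let $\hat d_\ell(\cA)$ be the probability of \eqref{sinr}, and set $\hat d_\ell(\cA)=0$ for $\ell\notin\cA$.

\subsection{Queue Control}
The controller chooses $\cA$ from the queue lengths, without seeing the channels. As in \cite{HL}, the stability region $\hat\cC$ is the set of nonnegative vectors dominated by a convex combination of the vectors $(\hat d_\ell(\cA))_{\ell=1}^L$. The region $\cC$ is the one obtained with $\hh_\ell=\bs_\ell$. We define
\[
B^\star(\delta,L)=\min\{\log_2N:\ \text{some $N$-word scheme has }(1-\delta)\cC\subset\hat\cC\},
\]
and $B^\star_{\rm iso}(\delta,L)$ is the same minimum over isotropic schemes.

\section{Stability for Perfect CSI Feedback}\label{S:perf}
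This section reduces the inclusion $(1-\delta)\cC\subset\hat\cC$ to sum rates and describes how the largest sum rate depends on $\nu$.

Let $p_m(z)=z^{m-1}e^{-z}/(m-1)!$ be the gamma density of shape $m$, let $q_m=\sum_{i=1}^mp_i$ be its tail, and let $r_m=p_m/q_m$. Since $1/r_m(z)=\sum_{i=0}^{m-1}\frac{(m-1)!}{(m-1-i)!}z^{-i}$, the hazard rate $r_m(z)$ is at most one, nondecreasing in $z$ and decreasing in $m$. With perfect CSI, each of $k$ scheduled queues has departure rate $d(k)=d(k;\nu)=q_{L-k+1}(k\nu)$, which is strictly decreasing in $k$. Define
\[
R(\nu)=\max_{1\le k\le L}k\,d(k;\nu),\qquad \cI=\{1\le k\le L:\ kd(k)>jd(j)\text{ for }1\le j<k\}.
\]
By \cite[Theorem~1]{HL}, the nonzero vertices of $\cC$ correspond to the schedules whose size is in $\cI$.

\begin{lemma}\label{L:crit}
(a) If $(1-\delta)\cC\subset\hat\cC$, then for every set $\cA$ of size $k\ge1$ some schedule $\cA'$ has $\sum_{\ell\in\cA}\hat d_\ell(\cA')\ge(1-\delta)kd(k)$.

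(b) Suppose that $\hat d_\ell(\cA)=\hat d(|\cA|)$ for all $\ell\in\cA$, and that for each $k\in\cI$ some $j\le k$ has $j\hat d(j)\ge(1-\delta)kd(k)$. Then $(1-\delta)\cC\subset\hat\cC$.
\end{lemma}
\begin{IEEEproof}
For (a), maximize the sum of the coordinates in $\cA$ over both regions. In (b), the hypothesis extends to every $k$ by the definition of $\cI$. Equal time sharing among the $j$-subsets of a $k$-set then gives each of its queues the rate $j\hat d(j)/k\ge(1-\delta)d(k)$.
\end{IEEEproof}

\begin{lemma}\label{L:env}
Let $L\to\infty$. Uniformly for $\nu$ in a compact subinterval of $(0,\infty)$, both $R(\nu)$ and every $k$ attaining it equal $L/(1+\nu)+O(L^{0.6})$. Uniformly for $\nu<\nu'$ in that interval,
\begin{equation}\label{env}
\log\frac{R(\nu)}{R(\nu')}=(1+o(1))\log\frac{1+\nu'}{1+\nu}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A:env}.
\end{IEEEproof}
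The error in \eqref{env} is relative, however close $\nu'$ is to $\nu$. This lets us treat arbitrarily small $\delta$.

\section{CSI Feedback Requirements}\label{S:fb}
We first express the loss in departure rate exactly. We then derive the minimum feedback for arbitrary and for isotropic schemes, and end with an explicit bound.

\subsection{Departure Rates for Limited Feedback}
Let $W$ be the orthogonal complement of all $k$ reports, and define
\[
\bM_\ell=\bP_W+\theta\sum_{j\ne\ell}\bff_j\bff_j^\dagger,\quad D_\ell=\bs_\ell^\dagger\bM_\ell\bs_\ell,\quad \zeta_\ell=\|\bP_{V_\ell}\bs_\ell\|^2,\quad Z_\ell=G_\ell\zeta_\ell.
\]
We drop the index $\ell$ when one mobile is considered. Let $\Phi$ be the distribution function of $x/G$. Its density $\phi$ vanishes for $\tau\le0$, and $\phi(\tau)=g^2p_L(g)/x$ with $g=x/\tau$ for $\tau>0$. Thus $\phi$ is continuous and at most $L(L+1)/x$. A quantity is called \emph{directional} if it is determined by the seed and $\bs_1,\dots,\bs_L$.

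\begin{lemma}\label{L:dec}
The following statements hold for every scheme.

(a) The packet is delivered if and only if $Z\ge x+GD$. The matrix $\bM$ has trace $T_k$ and its kernel is spanned by $\hh$, so $D=\eps\,\bu^\dagger\bM\bu$.

(b) Given the seed and the other channels, $Z$ and $G-Z$ are independent gamma variables of shapes $m$ and $k-1$. Moreover,
\begin{equation}\label{loss}
d(k)-\hat d_\ell(\cA)=\E[\Phi(\zeta)-\Phi(\zeta-D)]\ge0.
\end{equation}

(c) For each $\eta>0$ there is $c>0$ such that, for large $L$, every directional variable $\xi\ge0$ and directional event $\cE$ satisfy
\begin{equation}\label{shell}
\Pr\big(\{x\le Z<x+G\xi\}\cap(\cE\cup\{|G/L-1|>\eta\})\big)\le\frac{L(L+1)\E[\xi1_\cE]+e^{-cL}\E[\xi]}{\nu}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Up to scaling, the beams are the dual basis of the reports in $W^\perp$. Hence $V_\ell$ is the orthogonal sum of $W$ and the line of $\bff_\ell$, and $W$ together with the other beams spans $\hh_\ell^\perp$. So $|\bff_\ell^\dagger\bh_\ell|^2=Z-\|\bP_W\bh_\ell\|^2$, and (a) follows from \eqref{sinr}. Part (b) holds because $V_\ell$ is independent of $\bh_\ell$ and $G$ is independent of all directional quantities. In (c), the first event says that $x/G\in(\zeta-\xi,\zeta]$. Integrate $\phi$ over this interval, noting that $g^2p_L(g)\le e^{-cL}$ when $|g/L-1|>\eta$.
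\end{IEEEproof}
No independence between signal and interference is assumed here. By (c), a rare event costs an amount proportional to the quantization error, which matters when $\delta$ is smaller than the probability of that event.

The next lemma collects known facts \cite{Muk,Jindal,Klo}. Let $\bar\eps(N)$ be the infimum of $\E[\eps]$ over $N$-word quantizers.

\begin{lemma}\label{L:quant}
Every $N$-word quantizer has $\Pr(\eps\le t)\le Nt^n$, and RVQ has $\Pr(\eps>t)\le e^{-Nt^n}$. There is a number $c_L\in[0,1]$, depending only on $L$, such that
\begin{equation}\label{zador}
\bar\eps(N)\sim\frac nL\Big(\frac{2^{c_L}}N\Big)^{1/n},\qquad N\to\infty.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A:quant}.
\end{IEEEproof}

\subsection{Arbitrary Quantizers}
Define
\begin{equation}\label{Lam}
\Lambda_L=\max_{k\in\cI}\ r_{L-k+1}(k\nu)\,(k\nu+k-1)\,\frac{T_k}{L},\qquad
\Lambda=\frac{\nu+\theta}{1+\nu}=\frac{\theta(1+P)}{\theta+P}.
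\end{equation}
In all limits below, $\theta>0$ and $P>0$ are fixed and arbitrary.

\begin{proposition}\label{P:fixed}
For fixed $L$ and $\delta\to0$, both $B^\star(\delta,L)$ and $B^\star_{\rm iso}(\delta,L)$ equal
\[
(L-1)\log_2(\Lambda_L/\delta)+c_L+o(1).
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{A:fixed}.
\end{IEEEproof}

That proof shows that a small loss forces every report to be accurate, by an argument that is not uniform in $L$. For large arrays we show instead that the \emph{beams} are close to the perfect-CSI beams. We then use the fact that one report must work for many independent realizations of the other channels.

\begin{proposition}\label{P:conv}
If $L\to\infty$ and $\delta\to0$, at any relative speed, then
\[
B^\star(\delta,L)\ge(L-1)[\log_2(\Lambda/\delta)-o(1)].
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{A:conv}.
\end{IEEEproof}

Together with Theorem~\ref{T:iso} of the next subsection, these propositions give the main result.

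\begin{theorem}\label{T:main}
For all $\theta,P>0$, we have $\Lambda_L\to\Lambda$ as $L\to\infty$, and
\[
\lim_{\delta\to0}\ \sup_{L\ge2}\ \left|\frac{B^\star(\delta,L)-c_L}{L-1}-\log_2\frac{\Lambda_L}{\delta}\right|=0.
\]
\end{theorem}
\begin{IEEEproof}
By Proposition~\ref{P:conv} and Theorem~\ref{T:iso}, $B^\star/n-\log_2(\Lambda/\delta)\to0$ whenever $L\to\infty$ and $\delta\to0$. Choose $\delta=\delta_L\to0$ so fast that the error in Proposition~\ref{P:fixed} is at most one bit. Comparing the two expressions gives $\Lambda_L\to\Lambda$. Any sequence of pairs $(\delta,L)$ with $\delta\to0$ has a subsequence on which $L$ is constant or tends to infinity. In both cases the displayed difference tends to zero.
\end{IEEEproof}

\begin{corollary}\label{C:all}
There is a constant $C=C(\theta,P)$ such that, for all $L\ge2$ and $0<\delta<1$,
\[
|B^\star(\delta,L)-(L-1)\log_2(1/\delta)|\le CL.
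\]
\end{corollary}
\begin{IEEEproof}
The sequence $\log\Lambda_L$ is bounded, so Theorem~\ref{T:main} gives the claim for $\delta\le\delta_0(\theta,P)$. For larger $\delta$, use $0\le B^\star(\delta,L)\le B^\star(\delta_0,L)$.
\end{IEEEproof}
For comparison, $\kappa$ in \eqref{HL} is $2L\log_2L+O(L)$. At a fixed loss, the feedback therefore needs to grow only linearly in $L$.

\subsection{Isotropic Quantizers}
For isotropic schemes, the cost per antenna can be found without taking $\delta$ small.

\begin{theorem}\label{T:iso}
For all $\theta,P>0$,
\[
\lim_{L\to\infty}\ \sup_{0<\delta<1}\ \left|\frac{B^\star_{\rm iso}(\delta,L)}{L-1}-\log_2\Big(1+\Lambda\frac{1-\delta}{\delta}\Big)\right|=0,
\]
and RVQ attains this limit.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A:iso}.
\end{IEEEproof}

\emph{Example 1:} Theorem~\ref{T:iso} is false with $B^\star$ in place of $B^\star_{\rm iso}$. Take $\Lambda=31$ and $\delta=1/2$, so that isotropic schemes need $(5+o(1))L$ bits. Now use only $\lfloor3L/4\rfloor$ antennas. By Lemma~\ref{L:env} and time sharing, perfect CSI on these antennas retains the fraction $3/4-o(1)$ of $\cC$. Apply RVQ in their subspace with loss $0.3$. This retains the fraction $0.525-o(1)$ and uses $(\frac34\log_2\frac{220}3+o(1))L<4.7L$ bits.

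\subsection{An Explicit Bound}
The last result involves no limit.

\begin{proposition}\label{P:explicit}
Let $A=3(L+3+3\theta/P)\max(1,2\theta)$. For all $L\ge2$, $\theta,P>0$ and $0<\delta<1$, RVQ with at least $(L-1)\log_2(A/\delta)$ bits gives $(1-\delta)\cC\subset\hat\cC\subset\cC$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{A:explicit}.
\end{IEEEproof}
The constant $A$ is linear in $L$, whereas the one in \eqref{HL} is quadratic. It is the smaller of the two whenever $L\ge9$ and $\theta\ge1/2$. A bound that is uniform over large $P$ cannot have smaller order in $L$, because $\Lambda_L\to\theta(L-1)^2/L$ as $P\to\infty$.

\section{Numerical Results}\label{S:num}
Table~\ref{tab} evaluates \eqref{HL} and \eqref{Lam} at $\theta=3$ and $P=12$~dB, the values used in the examples of \cite{HL}. By Proposition~\ref{P:fixed}, the optimal additive term as $\delta\to0$ exceeds the fourth column by at most one bit. The saving over \eqref{HL} is thus more than $11$ bits per mobile for three antennas and more than $18$ bits for five. The constant $\Lambda_L$ is not monotone in $L$. In this example the third antenna adds diversity without adding a stream, which makes the departure rate less sensitive to CSI errors.

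\begin{table}[h]
\centering
\caption{Additive terms in bits for $\theta=3$ and $P=12$ dB}\label{tab}
\begin{tabular}{c|c|c|c|c}
$L$ & $\max\cI$ & $\Lambda_L$ & $(L-1)\log_2\Lambda_L$ & $\kappa$ in \eqref{HL}\\\hline
2 & 2 & 2.07 & $1.0$ & 4.1\\
3 & 2 & 0.50 & $-2.0$ & 10.3\\
4 & 3 & 1.63 & $2.1$ & 17.9\\
5 & 4 & 3.24 & $6.8$ & 26.3
\end{tabular}
\end{table}

\section{Conclusion}\label{S:con}
We have found the least feedback that preserves a fraction $1-\delta$ of the stability region of zero-forcing SDMA. For small $\delta$ it is $(L-1)\log_2(\Lambda_L/\delta)$ to within one bit and a vanishing term, and $\Lambda_L$ stays bounded as the array grows.

For fixed $\delta$ and non-isotropic schemes, the cost per antenna is determined only up to the constant in Corollary~\ref{C:all}. Its exact limit is open, and by Example~1 it can be smaller than the isotropic one. Our converses concern fixed-length feedback of the channel direction, equal powers and zero-forcing. They do not cover reports that depend on the channel gain, other precoders, or variable-length feedback, which behaves differently even for one user \cite{KJ}.

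\appendix
The constants $c,C>0$ depend only on $\theta$ and $P$ and may change from line to line. Rates written with $\Omega(\cdot)$ may also depend on fixed auxiliary parameters, but not on $\delta$, $N$ or the scheme. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ denote the operator, Frobenius and trace norms, and $\log$ is natural. We use three standard concentration bounds.
\begin{itemize}
\item[(F1)] A gamma variable of shape $m\le L$ differs from $m$ by more than $tL$ with probability at most $Ce^{-cLt^2}$, for $0<t\le1$. By Lemma~\ref{L:dec}(b), the same bound holds for $\Pr(|\zeta-m/L|>t)$.
\item[(F2)] Fix $\alpha\in(1/(1+\nu),1)$. An $L\times k$ matrix with $k\le\alpha L$ independent uniform unit columns has all its singular values in $[c,C]$, except with probability $e^{-\Omega(L)}$. This follows from (F1) and the tail bounds for the extreme eigenvalues of complex Wishart matrices \cite{HT}.
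\item[(F3)] A real function of an $L\times L$ Haar unitary matrix that is $\lambda$-Lipschitz for $\|\cdot\|_F$ differs from its mean by more than $t$ with probability at most $2e^{-cLt^2/\lambda^2}$ \cite[Ch.~5]{Meckes}.
\end{itemize}

\subsection{Proof for Lemma~\ref{L:env}}\label{A:env}
We have $m-x=L+1-k(1+\nu)$. By (F1),
\begin{equation}\label{thresh}
d(k)\ge1-Ce^{-cL^{0.2}}\ \text{ if }k\le\tfrac L{1+\nu}-L^{0.6},\qquad d(k)\le Ce^{-cL^{0.2}}\ \text{ if }k\ge\tfrac L{1+\nu}+L^{0.6}.
\end{equation}
This proves the first claim. At a maximizer $k$ we therefore have $m\to\infty$ and $x/m\to1$. Hence $p_{m'}(z)/p_m(x)\to1$ uniformly for $|m'-m|\le1$ and $|z-x|\le\nu$. The two differences
\[
d(k-1)-d(k)=p_{m+1}(x)+\int_{x-\nu}^xp_{m+1},\qquad d(k)-d(k+1)=p_m(x)+\int_x^{x+\nu}p_{m-1}
\]
are thus both $(1+\nu+o(1))p_m(x)$. Maximality of $k$ gives
\[
(k-1)[d(k-1)-d(k)]\le d(k)\le(k+1)[d(k)-d(k+1)],
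\]
so $kr_m(x)\to1/(1+\nu)$. The function $\log R$ is a maximum of finitely many smooth functions. It is absolutely continuous, and its derivative is almost everywhere $-kr_m(k\nu)$ for a maximizer $k$. Integration gives \eqref{env}.

\subsection{Proof for Lemma~\ref{L:quant}}\label{A:quant}
For a fixed unit vector $\bc$ and $0\le t\le1$, we have $\Pr(1-|\bc^\dagger\bs|^2\le t)=t^n$. The union bound gives the first inequality, and $(1-t^n)^N\le e^{-Nt^n}$ gives the second. Integrating them,
\[
n/L\le N^{1/n}\bar\eps(N)\le\Gamma(1+1/n).
\]
The ratio of these bounds is $\Gamma(2+1/n)$, which is at most $2^{1/n}$ by log-convexity of $\Gamma$.

It remains to see that $N^{1/n}\bar\eps(N)$ converges. We have $\eps=\sin^2\rho$, where $\rho$ is the geodesic distance in complex projective space, a compact manifold of dimension $2n$. Let $v(N)$ be the least value of $\E[\rho^2]$ with $N$ codewords. Zador's theorem for Riemannian manifolds \cite{Klo} states that $N^{1/n}v(N)$ has a finite positive limit. Clearly $\bar\eps(N)\le v(N)$. For each $\eta>0$ there is $t>0$ with $\sin^2\rho\ge(1-\eta)\min(\rho^2,t)$ on $[0,\pi/2]$. Adding a fixed net of $N_0$ codewords makes $\rho^2\le t$ everywhere. Hence $\bar\eps(N)\ge(1-\eta)v(N+N_0)$, and $\bar\eps(N)\sim v(N)$.

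\subsection{Proof for Proposition~\ref{P:fixed}}\label{A:fixed}
By \eqref{loss}, $d(k)-\hat d_\ell(\cA)=\E[\eps\Psi]$, where
\[
\Psi=\bu^\dagger\bM\bu\int_0^1\phi(\zeta-t\eps\,\bu^\dagger\bM\bu)\,dt.
\]
Through \eqref{err}, $\Psi$ is a bounded function of $(\hh,\bu,\eps)$ and the other reports. It is continuous wherever the reports are linearly independent, and we set it to zero elsewhere. Let $\psi_k(\eps)$ be its mean when the other reports are independent and uniform. By unitary invariance, this mean does not depend on $(\hh,\bu)$. It is continuous and positive on $[0,1]$.

At $\eps=0$, rotations fixing $\hh$ preserve $\zeta$ and average $\bu^\dagger\bM\bu$ to $T_k/n$. Also $\E[\phi(\zeta)]=p_m(x)\E[G\mid Z=x]$, because $p_L(x/\zeta)/\zeta$ is the conditional density of $Z$ at $x$ and $G=x/\zeta$ there. Hence
\begin{equation}\label{psi0}
\psi_k(0)=p_m(x)(x+k-1)\frac{T_k}n,\qquad \max_{k\in\cI}\frac{\psi_k(0)}{d(k)}=\frac Ln\Lambda_L.
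\end{equation}

\emph{Sufficiency.} Join a nearly optimal codebook of size $N-o(N)$ to a net of size $o(N)$ whose mesh tends to zero. Use the nearest codeword and independent Haar rotations. Then $\eps\to0$ uniformly and $\E[\eps]\sim\bar\eps(N)$, so
\[
d(k)-\hat d(k)=\E[\eps\psi_k(\eps)]\sim\psi_k(0)\bar\eps(N).
\]
By Lemma~\ref{L:crit}(b), \eqref{zador} and \eqref{psi0}, the inclusion holds with $\delta\sim\Lambda_L(2^{c_L}/N)^{1/n}$.

\emph{Necessity.} Take schemes satisfying the inclusion along a sequence $\delta\to0$. Fix $k\in\cI$ and a set $\cA$ of size $k$. Every nonempty $\cA'\ne\cA$ has $|\cA\cap\cA'|\,d(|\cA'|)<kd(k)$. For small $\delta$, the schedule in Lemma~\ref{L:crit}(a) must therefore be $\cA$ itself. We can fix the seed so that the resulting deterministic scheme still has
\begin{equation}\label{smallloss}
\sum_\ell[d(k)-\hat d_\ell(\cA)]\le\delta kd(k).
\end{equation}

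We first show that all reports become accurate. The law of $\zeta_\ell$ is fixed and has no atom at zero, and $\Phi$ is strictly increasing on $[0,1]$. So \eqref{loss} and \eqref{smallloss} give $D_\ell\to0$ in probability. Let $\bF$ and $\bS$ have columns $\bff_\ell$ and $\bs_\ell$. The off-diagonal entries of $\bF^\dagger\bS$ tend to zero, and its diagonal entries have squared moduli at least $\zeta_\ell-D_\ell$. Since $\|\bS\|\le\sqrt k$, the least singular value $\sigma_{\min}(\bF)$ is bounded away from zero in probability. Finally, $D_\ell\ge\min(1,\theta\sigma_{\min}(\bF)^2)\,\eps_\ell$. Thus every $\eps_\ell\to0$ in probability, and $N\to\infty$ by Lemma~\ref{L:quant}.

The other reports are independent of mobile $\ell$ and converge to independent uniform vectors. Along any convergent sequence of triples $(\hh,\bu,\eps)$, the mean of $\Psi$ over these reports tends to the limiting value of $\psi_k$, by bounded convergence. The triples form a compact set, so the convergence is uniform. As $\min\psi_k>0$,
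\[
d(k)-\hat d_\ell(\cA)=(1+o(1))\,\E[\eps_\ell\psi_k(\eps_\ell)].
\]
Given $\eta>0$, choose $t>0$ such that $\eps\psi_k(\eps)\ge(1-\eta)\psi_k(0)\min(\eps,t)$ on $[0,1]$. Adding a fixed net shows that $\E[\min(\eps_\ell,t)]\ge\bar\eps(N+N_0)\sim\bar\eps(N)$. Now \eqref{smallloss} gives $\delta\ge(1-o(1))\bar\eps(N)\psi_k(0)/d(k)$. Maximizing over $k\in\cI$ yields $\delta\ge(1-o(1))\Lambda_L(2^{c_L}/N)^{1/n}$, which matches the sufficiency bound.

\subsection{Proof for Theorem~\ref{T:iso}}\label{A:iso}
For $0<b<1$, define
\[
\nu_b=\frac{\nu+\theta b}{1-b},\qquad \sigma(b)=1-\frac{1+\nu}{1+\nu_b}=\frac{\Lambda b}{1-b+\Lambda b}.
\]
The event $Z\ge k\nu_b$ is the event $Z\ge x+b(Z+\theta k)$, and it has probability $d(k;\nu_b)$. If $Z\ge x$, then $\theta k=Px\le PG$. Hence
\begin{equation}\label{inshell}
\{x\le Z<k\nu_b\}\subset\{x\le Z<x+Gb(1+P)\}.
\end{equation}
Lemma~\ref{L:env} gives, uniformly for $b$ bounded away from one,
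\begin{equation}\label{Rb}
1-R(\nu_b)/R(\nu)=(1+o(1))\sigma(b).
\end{equation}
The solution of $\sigma(b)=\delta$ is $b_\delta=(1+\Lambda(1-\delta)/\delta)^{-1}$. Also $b\sigma'(b)/\sigma(b)\ge1/\max(1,\Lambda)$, so a factor $1+o(1)$ in $\sigma$ amounts to a factor $1+o(1)$ in $b$.

Fix a small $\eta>0$. Consider an isotropic $N$-word scheme, put $a=N^{-1/n}$, and let $k\le\alpha L$. If $\HH$ is the matrix of reports, then $\bF=\HH(\HH^\dagger\HH)^{-1}\diag(\hh_j^\dagger\bff_j)$, so $\|\bF\|\le1/\sigma_{\min}(\HH)$. By (F2), $\|\bM\|\le C$ except with probability $e^{-\Omega(L)}$. Given the reports, $\bu$ is uniform in $\hh^\perp$. By (F3) and (F1), for any fixed $\eta'>0$ we have $|\bu^\dagger\bM\bu-T_k/n|\le\eta'$ and $|\zeta-m/L|\le\eta'$ outside a directional event $\cE$ of probability $e^{-\Omega(L)}$. Note that $m+\theta k=T_k+1+\theta$ and $T_k\ge(1-\alpha)L$. For small enough $\eta'$, it follows that
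\begin{equation}\label{typ}
(1-\eta)\eps(Z+\theta k)\le GD\le(1+\eta)\eps(Z+\theta k)\quad\text{outside }\cE\cup\{|G/L-1|>\eta'\}.
\end{equation}

\emph{Sufficiency.} Use RVQ with $N=\lceil((1+\eta)^3/b_\delta)^n\rceil$, and put $b=(1+\eta)^2a\le b_\delta/(1+\eta)$. Add the event $\eps>(1+\eta)a$ to $\cE$. Lemma~\ref{L:quant} gives $\E[\eps]\le a$ and $\E[\eps1_\cE]\le ae^{-\Omega(L)}$. By \eqref{typ}, a packet with $Z\ge k\nu_b$ can fail only on the exceptional event. Applying \eqref{shell} with $\xi=D\le T_k\eps$ gives
\[
\hat d(k)\ge d(k;\nu_b)-ae^{-\Omega(L)}.
\]
Let $j$ attain $R(\nu_b)$. By Lemma~\ref{L:env}, $j\le\alpha L$ and $d(j;\nu_b)\ge1/2$ for large $L$. For $k\in\cI$ put $i=\min(k,j)$. We claim that
\[
i\,d(i;\nu_b)\ge\frac{R(\nu_b)}{R(\nu)}\,kd(k).
\]
This is clear if $k\ge j$. For $k<j$, note that
\[
\frac{d(k;\nu_b)}{d(k;\nu)}=\exp\Big(-\int_\nu^{\nu_b}k\,r_{L-k+1}(kt)\,dt\Big)
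\]
decreases in $k$, and at $k=j$ it is at least $R(\nu_b)/R(\nu)$. This proves the claim. Since $d(i;\nu_b)\ge1/2$, Lemma~\ref{L:crit}(b) and \eqref{Rb} give the inclusion with loss $(1+o(1))\sigma(b)$. This is at most $\delta$ for large $L$, uniformly in $\delta$.

\emph{Necessity.} For any isotropic scheme put $b=(1-\eta)^2a$. Add to the original $\cE$ the event $\eps<(1-\eta)a$, whose probability is at most $(1-\eta)^n$. By \eqref{typ}, a packet with $Z<k\nu_b$ can be delivered only on the exceptional event. So \eqref{inshell} and \eqref{shell} give $\hat d_\ell(\cA)\le d(k;\nu_b)+ae^{-\Omega(L)}$ for $k\le\alpha L$. Larger schedules have sum rate $o(1)$ by \eqref{thresh}. Every sum rate is therefore at most $R(\nu_b)+ae^{-\Omega(L)}$. Lemma~\ref{L:crit}(a) and \eqref{Rb} give $\delta\ge(1-o(1))\sigma(b)$. Thus $(1-\eta)^2N^{-1/n}\le(1+\eta)b_\delta$ for large $L$, uniformly in $\delta$. Letting $\eta\to0$ in the two bounds completes the proof.

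\subsection{Proof for Proposition~\ref{P:conv}}\label{A:conv}
Suppose that the claim fails. Then, for some $\eta>0$ and a sequence with $L\to\infty$ and $\delta\to0$, the inclusion holds with
\begin{equation}\label{Nsmall}
N\le\Big(\frac{\Lambda}{(1+\eta)y}\Big)^n,\qquad y:=(1+\eta)^3\delta.
\end{equation}
By Lemma~\ref{L:crit}(a), we can fix a schedule of some size $k$, and a seed, such that
\begin{equation}\label{sumrate}
\sum_\ell\hat d_\ell\ge(1-\delta)R(\nu).
\end{equation}
Put $w=\delta+L^{-0.4}$. Since $\hat d_\ell\le d(k)$ and $kd(k)\le R(\nu)$, Lemma~\ref{L:env} and \eqref{thresh} give
\begin{equation}\label{basic}
\frac kL=\frac1{1+\nu}+O(w),\qquad\sum_\ell(1-\hat d_\ell)=O(wL),\qquad\sum_\ell(d(k)-\hat d_\ell)\le\delta L.
\end{equation}
Hence $m/L$ and $x/L$ both equal $\nu/(1+\nu)+O(w)$, and $T_k/L\to\Lambda$.

A superscript $\circ$ marks a quantity computed with every report replaced by the true direction. Let $\cT$ be the event that all $\zeta_\ell$ and $\zeta^\circ_\ell$ are within $L^{-0.4}$ of $m/L$ and that the singular values of $\bS$ lie in $[c,C]$. By (F1) and (F2), $\Pr(\cT)\to1$. We write $o_p(L)$ for a variable that tends to zero in probability after division by $L$.

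\emph{Step 1: the total penalty is small.} Let $X=\sum_\ell\min(D_\ell,1)$. We show that
\begin{equation}\label{X}
X\log(1/\delta)=o_p(L).
\end{equation}
Suppose first that $\log(1/\delta)\le L^{0.3}$. On $\cT$, a mobile with $D_\ell\ge Cw$ has $\zeta_\ell-D_\ell\le x/L$. Its packet then needs $G_\ell\ge L$, so it fails with conditional probability at least $1/2$. By \eqref{basic}, $\E[X1_\cT]=O(wL)$, and $w\log(1/\delta)\to0$.

Suppose next that $\log(1/\delta)>L^{0.3}$. On $\cT$, each $\tau\in[\zeta_\ell-1/L,\zeta_\ell]$ has $x/\tau=L+O(L^{0.6})$, so $\phi(\tau)\ge e^{-CL^{0.2}}$ by Stirling's formula. Hence $\Phi(\zeta_\ell)-\Phi(\zeta_\ell-D_\ell)\ge L^{-1}e^{-CL^{0.2}}\min(D_\ell,1)$. By \eqref{loss} and \eqref{basic}, $\E[X1_\cT]\le\delta L^2e^{CL^{0.2}}\le\sqrt\delta$. In both cases \eqref{X} follows from Markov's inequality.

\emph{Step 2: the beams are close to the perfect-CSI beams.} Work on $\cT$, and let $\tilde\bM=\bP_W+\theta\bF\bF^\dagger$. The set $\cB=\{\ell:D_\ell>\nu/(2+2\nu)\}$ has at most $CX$ elements. Write $\bF^\dagger\bS=\bA+\bE+\bE'$, where $\bE'$ contains the columns indexed by $\cB$, and $\bA$ and $\bE$ are the diagonal and off-diagonal parts of the remaining columns. Then
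\[
|A_{\ell\ell}|^2\ge\zeta_\ell-D_\ell\ge c\quad(\ell\notin\cB),\qquad\|\bE\|_F^2\le X/\theta,\qquad\operatorname{rank}\bE'\le|\cB|.
\]
By Weyl's inequalities, all but $CX$ singular values of $\bF^\dagger\bS$ exceed a positive constant. The same holds for $\bF$, since $\|\bS\|\le C$. So there is $c_1=c_1(\theta,P)\in(0,1]$ such that
\begin{equation}\label{few}
\tilde\bM\text{ has at most }CX\text{ eigenvalues below }c_1.
\end{equation}

Next, $\bF^\circ=\bS\bY$ with $\bY=(\bS^\dagger\bS)^{-1}\diag(\sqrt{\zeta_j^\circ})$. Here $\|\bY\|\le C$ and $Y_{jj}=1/\sqrt{\zeta_j^\circ}$, and
\[
\bff_j^\dagger\bff_j^\circ=A_{jj}Y_{jj}+(\bE\bY)_{jj}+(\bE'\bY)_{jj}.
\]
The moduli of the first terms sum to at least $k-o(L)-CX$. Those of the second terms sum to at most $C\sqrt{kX}$. So do those of the third terms, because each row of $\bE'$ has norm at most $\|\bS\|$ and the rows of $\bY$ indexed by $\cB$ have total squared norm at most $C|\cB|$. Thus $\sum_j|\bff_j^\dagger\bff_j^\circ|=k-o_p(L)$. After adjusting the phases of the $\bff_j^\circ$, the Cauchy--Schwarz inequality gives
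\begin{equation}\label{beams}
\sum_j\|\bff_j-\bff_j^\circ\|=o_p(L).
\end{equation}
Moreover $\|\bP_W\bS\|_F^2\le X$. Since $W$ and $W^\circ$ have equal dimensions,
\[
\|\bP_W-\bP_{W^\circ}\|_F^2=2\|\bP_W(\bI-\bP_{W^\circ})\|_F^2\le CX.
\]
Together with \eqref{beams}, this gives $\|\tilde\bM-\tilde\bM^\circ\|_1=o_p(L)$.

\emph{Step 3: removing one mobile.} Fix $\ell$. Let $\bg_j$, $j\ne\ell$, be the zero-forcing beams computed from the other $k-1$ reports alone, and put
\[
\bQ_\ell=\bP_{V_\ell}+\theta\sum_{j\ne\ell}\bg_j\bg_j^\dagger.
\]
The matrices $\bQ_\ell$ and $\bQ_\ell^\circ$ depend only on the other mobiles. With $\beta_j=\bff_\ell^\dagger\bff_j$, the vector $\bff_j-\beta_j\bff_\ell$ lies in $V_\ell^\perp$ and is orthogonal to $\hh_i$ for $i\ne j,\ell$. Therefore
\begin{equation}\label{rot}
\bff_j=\alpha_j\bg_j+\beta_j\bff_\ell,\qquad|\alpha_j|^2+|\beta_j|^2=1.
\end{equation}
The matrix $\bQ_\ell$ is the identity on $V_\ell$, and on $V_\ell^\perp$ it dominates the compression of $\tilde\bM$. By interlacing, \eqref{few} holds for $\bQ_\ell$ as well. Furthermore,
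\[
\|\bQ_\ell-\tilde\bM\|_1\le1+\theta+2\theta\sum_{j\ne\ell}|\beta_j|,\qquad\sum_{j\ne\ell}|\beta_j|\le\sqrt k\,\|\bF^\circ\|+\sum_j\|\bff_j-\bff_j^\circ\|,
\]
and likewise $\|\bQ_\ell^\circ-\tilde\bM^\circ\|_1=O(\sqrt L)$. Deleting a column of $\bS$ does not lower its least singular value, so $\|\bQ_\ell^\circ\|\le C$ on $\cT$.

Let $K$ be a large fixed integer and $J=\lfloor L/(K\log(1/\delta))\rfloor$. Define $\cG_\ell$ as the event that
\[
\|\bQ_\ell^\circ\|\le C,\qquad\|\bQ_\ell-\bQ_\ell^\circ\|_1\le L/K,\qquad\bQ_\ell\text{ has at most $J$ eigenvalues below }c_1.
\]
This event is independent of $\bh_\ell$. The preceding bounds do not depend on $\ell$, so with \eqref{X} they give $\omega:=\max_\ell\Pr(\cG_\ell^c)\to0$.

\emph{Step 4: a volume bound.} For a unit vector $\bc$, let
\[
\bQ_\ell[\bc]=\bQ_\ell-\frac{\bQ_\ell\bc\bc^\dagger\bQ_\ell}{\bc^\dagger\bQ_\ell\bc},\qquad\text{so that}\qquad\bs^\dagger\bQ_\ell[\bc]\bs=\min_{z\in\mathbb C}\,(\bs-z\bc)^\dagger\bQ_\ell(\bs-z\bc).
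\]
For fixed $\bs$ and $\bc$, put $\pi(\bs,\bc)=\Pr(\cG_\ell,\ \bs^\dagger\bQ_\ell[\bc]\bs\le y)$. We bound the $K$th moment of $\pi(\bs,\bc)$ for uniform $\bs$. Take $K$ independent copies of the other channels, and let $\bar\bQ$ be the average of the corresponding matrices $\bQ_\ell[\bc]$. Then $\E[\pi(\bs,\bc)^K]$ is at most the probability that all copies lie in $\cG_\ell$ and $\bs^\dagger\bar\bQ\bs\le y$.

Suppose that all copies lie in $\cG_\ell$. By rank-one interlacing, the $n-J$ largest eigenvalues $\lambda_i$ of $\bar\bQ$ are at least $c_1/K$. The squared moduli of $n-J$ orthonormal coordinates of $\bs$ have joint density at most $n!/J!$. Computing the volume of a simplex, we obtain
\begin{equation}\label{vol}
\Pr(\bs^\dagger\bar\bQ\bs\le y\mid\bar\bQ)\le\binom nJ\frac{y^{n-J}}{\lambda_1\cdots\lambda_{n-J}}\le\frac{y^ne^{L/K+o(L)}}{\lambda_1\cdots\lambda_{n-J}}.
\end{equation}
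The last step uses $J=o(L)$ and $y^{-J}\le\delta^{-J}\le e^{L/K}$.

We now show that most $\lambda_i$ are nearly as large as $\Lambda$. Let $\bA_1,\dots,\bA_K$ be the copies of $\bQ_\ell^\circ-\frac{T_k+1}L\bI$. They are independent, traceless and unitarily invariant in law. Condition on their spectra, which are bounded on $\cG_\ell$. For $i\ne i'$, the function $\bU\mapsto\tr(\bA_i\bU\bA_{i'}\bU^\dagger)$ then has mean zero and is $C\sqrt L$-Lipschitz. By (F3), after excluding an event of probability $e^{-\Omega(L^2)}$, we have $|\tr(\bA_i\bA_{i'})|\le L/K$ for all $i\ne i'$. In that case $\|K^{-1}\sum_i\bA_i\|_F^2\le CL/K$. The average of the copies of $\bQ_\ell$ is then within $CLK^{-1/2}$ of $\Lambda\bI$ in trace norm, and it differs from $\bar\bQ$ by a matrix of rank at most $K$. For large $L$, at most $CLK^{-1/4}$ eigenvalues of $\bar\bQ$ are therefore below $\Lambda-K^{-1/4}$, and
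\[
\lambda_1\cdots\lambda_{n-J}\ge\Lambda^n\exp(-CLK^{-1/4}\log K).
\]
On the excluded event, \eqref{vol} is still at most $y^n(CK)^L$, so that event contributes $y^ne^{-\Omega(L^2)}$. Altogether,
\[
\E[\pi(\bs,\bc)^K]\le(y/\Lambda)^n\exp(CLK^{-1/4}\log K)
\]
for every $\bc$, with $C$ independent of $K$. Fix $K$ so that $CK^{-1/4}\log K<\frac12\log(1+\eta)$. Jensen's inequality, a sum over the $N$ codewords of mobile $\ell$, and \eqref{Nsmall} give
\begin{equation}\label{rare}
\Pr(\cG_\ell,\ \bs_\ell^\dagger\bQ_\ell[\hh_\ell]\bs_\ell\le y)=\E[\pi(\bs_\ell,\hh_\ell)]\le\Big(\sum_{\bc}\E[\pi(\bs_\ell,\bc)^K]\Big)^{1/K}\le e^{-\Omega(L)}.
\end{equation}

\emph{Step 5: return to the actual beams.} Fix a small $\eta'>0$. Since $\bs_\ell$ is independent of the $\bg_j$, we have $|\zeta_\ell-m/L|\le\eta'$ and $\max_j|\bg_j^\dagger\bs_\ell|\le\eta'$ except with probability $e^{-\Omega(L)}$. Suppose that these bounds hold and that $D_\ell\le(1+\eta)^2\delta$. Then $|\bff_\ell^\dagger\bs_\ell|^2\ge\zeta_\ell-D_\ell\ge c$, and \eqref{rot} gives
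\[
|\beta_j|\,|\bff_\ell^\dagger\bs_\ell|\le|\bff_j^\dagger\bs_\ell|+|\bg_j^\dagger\bs_\ell|\le\sqrt{D_\ell/\theta}+\eta'.
\]
For small $\eta'$ and $\delta$, it follows that $|\alpha_j|^2\ge1/(1+\eta)$ for all $j$. Choose $z$ so that $\be=\bs_\ell-z\hh_\ell$ is orthogonal to $\bff_\ell$. As $\bM_\ell\hh_\ell=\mathbf 0$,
\[
D_\ell=\be^\dagger\bM_\ell\be=\|\bP_{V_\ell}\be\|^2+\theta\sum_{j\ne\ell}|\alpha_j|^2|\bg_j^\dagger\be|^2\ge\frac{\bs_\ell^\dagger\bQ_\ell[\hh_\ell]\bs_\ell}{1+\eta}.
\]
Hence \eqref{rare} implies
\begin{equation}\label{rareD}
\Pr(\cG_\ell,\ D_\ell\le(1+\eta)^2\delta)\le e^{-\Omega(L)}.
\end{equation}

\emph{Step 6: the sum rate.} Put $b=(1+\eta)\delta/\Lambda$. If the packet is delivered although $Z_\ell<k\nu_b$, then $D_\ell<b(\zeta_\ell+\theta k/G_\ell)$. Since $(m+\theta k)/L\to\Lambda$, this forces $D_\ell\le(1+\eta)^2\delta$, unless $|\zeta_\ell-m/L|$ or $|G_\ell/L-1|$ exceeds a fixed positive number. By \eqref{rareD}, (F1), \eqref{inshell} and \eqref{shell}, such a delivery occurs together with $\cG_\ell$ with probability at most $\delta e^{-\Omega(L)}$. By Lemma~\ref{L:dec}(b), $Z_\ell$ is independent of $\cG_\ell$. Since $d(k;\nu_b)\le d(k)$, we obtain
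\[
\hat d_\ell\le\omega\,d(k)+(1-\omega)\,d(k;\nu_b)+\delta e^{-\Omega(L)}.
\]
Summing over $\ell$ and using \eqref{sumrate} gives
\[
(1-\delta)R(\nu)\le\omega R(\nu)+(1-\omega)R(\nu_b)+\delta e^{-\Omega(L)}.
\]
By \eqref{Rb}, $\delta\ge(1-o(1))\sigma(b)=(1+\eta-o(1))\delta$. This contradiction completes the proof.

\subsection{Proof for Proposition~\ref{P:explicit}}\label{A:explicit}
The inclusion $\hat\cC\subset\cC$ follows from \eqref{loss}. RVQ has $\E[\eps]\le N^{-1/n}$. By Lemma~\ref{L:crit}(b), it suffices to show for $k\in\cI$ that, given $\eps$, delivery has probability at least $(1-A\eps)d(k)$. We may assume $\eps\le1/A\le1/15$. Conditioning on $\eps$ does not change the law of $Z$. For $k=1$, the bound $r_L\le1$ gives $q_L(\nu/(1-\eps))\ge(1-\nu\eps/(1-\eps))d(1)$, which is enough.

Let $k\in\cI$ with $k\ge2$. We first prove that
\begin{equation}\label{vertex}
(k-1)(1+\nu)<L,\qquad d(k)>\frac{k-1}{2k}.
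\end{equation}
For $z\ge m$ we have $q_m(z)\le mp_m(z)\le zp_m(z)$, so $zq_m(z)$ is nonincreasing. If $(k-1)\nu\ge m$, this would give $kd(k)\le(k-1)q_m((k-1)\nu)\le(k-1)d(k-1)$, contrary to $k\in\cI$. So $(k-1)\nu<m$, which is the first inequality. It also gives $d(k-1)\ge q_{m+1}(m)\ge1/2$, because a Poisson variable with integer mean $m$ has median $m$. The second inequality now follows from $k\in\cI$.

Write $\bff_\ell=\sqrt\beta\,\hh+\sqrt{1-\beta}\,\bw$, where $\beta=\|\bP_V\hh\|^2$ and $\bw\perp\hh$ is a unit vector. The space $\hh^\perp$ is the orthogonal sum of $W$, the line of $\bw$, and $V^\perp\cap\hh^\perp$. Let $\bv_j$ be the normalized projection of the vector $\bg_j$ in \eqref{rot} onto the last summand, with $\bv_j=\mathbf 0$ if this projection vanishes. By \eqref{rot}, $\bff_j$ lies in the span of $\bw$ and $\bv_j$. Hence
\[
\sum_{j\ne\ell}|\bff_j^\dagger\bu|^2\le H:=\sum_{j\ne\ell}\big(|\bw^\dagger\bu|^2+|\bv_j^\dagger\bu|^2\big),\qquad\E[H]\le\frac{2(k-1)}n.
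\]
The $\bv_j$ depend only on the other reports and on the direction of $\bP_{V^\perp}\hh$, which are jointly independent of $\beta$. Given all reports, the law of $(\bw^\dagger\bu,\|\bP_W\bu\|,H)$ depends only on the Gram matrix of the $\bv_j$. This triple is therefore independent of $(\beta,G)$. The phase of $\bw^\dagger\bu$ is uniform and independent of $(|\bw^\dagger\bu|,\|\bP_W\bu\|,H)$.

The variables $G\beta$ and $Y=G(1-\beta)$ are independent gamma variables of shapes $m$ and $k-1$. The signal gain is
\[
S=|\bff_\ell^\dagger\bh|^2=\big|\sqrt{(1-\eps)G\beta}+\sqrt{\eps Y}\,\bw^\dagger\bu\big|^2.
\]
Condition on $Y$, $|\bw^\dagger\bu|$, $\|\bP_W\bu\|$ and $H$, and move the uniform phase to the first summand. Since $p_m\le1$, that summand then has planar density at most $1/(\pi(1-\eps))$. So $S$ has conditional density at most $1/(1-\eps)$. Also
\[
(1-\eps)G\le(\sqrt S+\sqrt{\eps Y})^2+(1-\eps)Y\le(1+\sqrt\eps)(S+Y).
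\]
Put $\eta_1=\eps\|\bP_W\bu\|^2/(1-\sqrt\eps)$ and $\eta_2=\eps\theta H/(1-\sqrt\eps)$. If $Z\ge x$ and the packet fails, then
\[
x-\eta_1(S+Y)\le S<x+\eta_2(S+Y).
\]
When $(x+Y+1)\eta_2<1$, this confines $S$ to an interval of length at most
\[
(x+Y)\Big(\eta_1+\frac{\eta_2}{1-\eta_2}\Big)\le(x+Y+1)(\eta_1+\eta_2).
\]
Otherwise the right side is at least one. In both cases the conditional probability is at most $(x+Y+1)(\eta_1+\eta_2)/(1-\eps)$. We have $\E[x+Y+1]=k(1+\nu)$ and $(1-\sqrt\eps)(1-\eps)\ge2/3$. Averaging, the loss given $\eps$ is at most
\[
\frac32k(1+\nu)\frac{L-k+2\theta(k-1)}n\,\eps\le\frac32k(1+\nu)\max(1,2\theta)\,\eps.
\]
By \eqref{vertex} and $k^2/(k-1)\le k+2$, this is at most $3(k+2)(1+\nu)\max(1,2\theta)\,\eps\,d(k)\le A\eps\,d(k)$, as required.

\end{document}
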